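# A Finite Hilbert System for First-Order Bi-Intuitionistic Logic with Increasing Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon, Shillito and Tiu gave a polytree sequent calculus for first-order bi-intuitionistic logic with increasing domains. They proved it complete for sequents of a restricted shape, and suggested that the logic may have no traditional Hilbert system. We show that it has one. Our system is strongly complete, uses neither equality nor an existence predicate, and consists of finitely many axiom schemata together with modus ponens, generalization and unrestricted residuation. We also remove the restriction on sequents, and answer two questions of the same authors. First, we give cut-free calculi and finite Hilbert systems for decreasing domains. Second, we give a Kripke semantics for their calculus without the domain shift rule, and show that this calculus proves exactly the valid schemata of the full logic. This weaker logic has a finite Hilbert system, but none whose rules are schematic and preserve truth in models.

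## 1 Introduction

Bi-intuitionistic logic [14] extends intuitionistic logic by a connective $\prec$, called *exclusion*, which is governed by *residuation*: $\varphi\to\psi\lor\chi$ is a theorem iff $(\varphi\prec\psi)\to\chi$ is. Together with the usual quantifier axioms, residuation proves the constant domain axiom. Kirst and Shillito [7] gave a verified proof that the resulting system is complete for constant domain models.

The logic $\mathsf{BIQ}(\mathcal{ID})$ of models with *increasing* domains is harder to capture. Lyon, Shillito and Tiu [11] found a cut-free calculus for it, whose sequents are polytrees with extra atoms recording where objects exist. Their completeness theorem covers end sequents consisting of one formula whose free variables are all assumed to exist. They regard the collapse of domains as evidence that a traditional Hilbert system may be impossible. They also ask for a proof theory of decreasing domains, and for a semantics of their calculus without its *domain shift* rule $(ds)$. We know of no later solution to these problems.

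Our main result (Theorem 12) is a finite, strongly complete Hilbert system for $\mathsf{BIQ}(\mathcal{ID})$ in its own language. Residuation is kept in full, and universal instantiation is replaced by the two schemata
$$\forall\vec y\,(\forall x\varphi\to\varphi(t/x))\qquad\text{and}\qquad A\to(\forall x\varphi\to\varphi),$$
where $\vec y$ lists the variables of $t$, and $A$ is an atomic formula containing $x$. The second schema makes indiscernibility definable relative to any finite set of formulae. The statement "some existing object is indiscernible from $x$" can then replace the existence atoms of a given polytree proof.

Without that schema we reach the logic of the $(ds)$-free calculus, which behaves differently. It is the largest part of $\mathsf{BIQ}(\mathcal{ID})$ that is closed under substitution (Theorem 14). One admissible rule axiomatizes it over our base system (Theorem 18), whereas finitely many truth-preserving rules never do (Theorem 19).

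Several ingredients come from earlier work. Weakened instantiation is due to Kripke [8] and Lambert [9]. It was studied in modal logic by Corsi [2], and used by Bezhanishvili and Carai [1] to avoid constant domains in tense logic. For recent modal calculi with primitive equality, see [10]. Simulating identity by indiscernibility is a classical device [13], as is defining existence from identity [6]. The propositional part of our translation is of the kind studied by Pinto and Uustalu [12]. Theorem 19 builds on the idea of refuting the permutation of quantifiers by a non-standard interpretation, due to Fine [3] and pursued by Goldblatt and Hodkinson [4].

**Outline of Paper.** Section 2 fixes the semantics, and Section 3 extends the completeness of polytree calculi to all sequents. Section 4 proves the main theorem and treats decreasing domains. Section 5 studies the logic without $(ds)$, and Section 6 concludes. Four proofs are given in the appendices.

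## 2 Logical Preliminaries

The language is that of [11]. It has countably many variables, and countably many function and predicate symbols of each arity. Formulae are built from atomic formulae $p(\vec t)$, $\bot$ and $\top$ by $\land,\lor,\to,\prec,\exists,\forall$. We identify formulae that differ only in their bound variables. The letter $A$ ranges over atomic formulae, $|\varphi|$ counts binary connectives and quantifiers, and $\mathrm{Ter}(X)$ is the set of terms with variables in $X$. We abbreviate
$$\neg\varphi:=\varphi\to\bot,\qquad{\sim}\varphi:=\top\prec\varphi,\qquad\Box\varphi:=\neg{\sim}\varphi,\qquad\Diamond\varphi:={\sim}\neg\varphi .$$

A *substitution* $\sigma$ assigns to each $n$-ary predicate $p$ a formula $\theta_p(z_1,\dots,z_n)$, whose other free variables are called *parameters*. We obtain $\varphi^\sigma$ by replacing each $p(\vec t)$ with $\theta_p(\vec t)$, avoiding capture.

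**Definition 1 (Models).** A *lax model* is a tuple $M=(W,\le,U,D,I_1,I_2)$ such that:

- $(W,\le)$ is a non-empty preorder;
- the sets $D(w)$ are non-empty, increase with $w$, and have union $U$;
- $I_1(f):U^n\to U$ satisfies, for all $n\ge0$, the condition (C): $I_1(f)(\vec a)\in D(w)$ iff $\vec a\in D(w)^n$;
- $I_2(w,p)\subseteq U^n$ increases with $w$.

It is *strict* if always $I_2(w,p)\subseteq D(w)^n$, and *co-strict* if always $U^n\setminus I_2(w,p)\subseteq D(w)^n$. We write $\mathcal{LX}$, $\mathcal{ID}$ and $\mathcal{CO}$ for the classes of lax, strict and co-strict models, and let $\mathcal C$ range over these three classes.

The strict models are exactly the ID-models of [11]. Co-strict models will be needed for decreasing domains.

**Definition 2 (Semantics).** Let $\alpha$ be an assignment of elements of $U$ to variables. The relation $M,w,\alpha\Vdash\varphi$ has the usual clauses for atoms, $\bot,\top,\land,\lor$. Moreover, at $w$:

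- $\varphi\to\psi$ holds iff $\psi$ holds at every $u\ge w$ where $\varphi$ holds;
- $\varphi\prec\psi$ holds iff at some $u\le w$, $\varphi$ holds and $\psi$ fails;
- $\exists x\varphi$ holds iff $M,w,\alpha[a/x]\Vdash\varphi$ for some $a\in D(w)$;
- $\forall x\varphi$ holds iff $M,u,\alpha[a/x]\Vdash\varphi$ for all $u\ge w$ and $a\in D(u)$.

A formula is *true in $M$* if it holds at all worlds under all assignments. The logic $\mathsf{BIQ}(\mathcal C)$ consists of the formulae true in all models of $\mathcal C$. We write $\Gamma\Vdash_{\mathcal C}\varphi$ if, in these models, $\varphi$ holds at every world and assignment at which all of $\Gamma$ holds.

Satisfaction is persistent along $\le$. Each class $\mathcal C$, and the satisfaction of each formula, is expressible in two-sorted classical first-order logic. Hence $\Vdash_{\mathcal C}$ is compact.

Write $u\smile v$ if $u$ and $v$ have a common lower bound. This relation is reflexive and symmetric. By persistence:

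- $\Diamond^n\varphi$ holds at $w$ iff $\varphi$ holds at some world within $n$ $\smile$-steps of $w$;
- $\Box^n\varphi$ holds at $w$ iff, for every $w'\ge w$, $\varphi$ holds at all worlds within $n$ $\smile$-steps of $w'$.

A *fence* is an initial segment of $\mathbb N$, ordered so that each odd number lies below its two neighbours.

## 3 Polytree Sequent Systems

We recall the calculus of [11]. A *sequent* $\mathcal R,\mathcal T,\Gamma\Rightarrow\Delta$ has three kinds of components. The relational atoms $wRu$ in $\mathcal R$ form a finite *polytree*, that is, a tree with oriented edges. Its nodes carry domain atoms $w:x$ in $\mathcal T$, and labeled formulae in $\Gamma$ and $\Delta$. We write $w:\varphi^+$ for a member of $\Gamma$ and $w:\varphi^-$ for a member of $\Delta$.

A model, an assignment $\alpha$ and a map $\iota$ from labels to worlds *falsify* the sequent if:

- $\iota$ sends edges to $\le$;
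- $\alpha(x)\in D(\iota w)$ for each $w:x$;
- at their respective worlds, all formulae of $\Gamma$ hold and all formulae of $\Delta$ fail.

The sequent is *$\mathcal C$-valid* if it cannot be falsified in $\mathcal C$.

Write $w\twoheadrightarrow u$ if a possibly empty directed path leads from $w$ to $u$. Let $X_u$ be the set of all $x$ such that $w:x$ occurs for some $w\twoheadrightarrow u$. A sequent is *initial* if it contains $w:\bot^+$, or $w:\top^-$, or both $w:A^+$ and $u:A^-$ with $w\twoheadrightarrow u$.

The table gives the rules, read bottom-up. A semicolon separates two premises. Starred rules keep their principal formula, and the others delete it.

| Principal formula | Added in the premises | Condition |
|---|---|---|
| $w:(\varphi\land\psi)^+$ | $w:\varphi^+,\ w:\psi^+$ | |
| $w:(\varphi\land\psi)^-$ | $w:\varphi^-$ ; $w:\psi^-$ | |
| $w:(\varphi\lor\psi)^+$ | $w:\varphi^+$ ; $w:\psi^+$ | |
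| $w:(\varphi\lor\psi)^-$ | $w:\varphi^-,\ w:\psi^-$ | |
| $w:(\varphi\to\psi)^+\ \star$ | $u:\varphi^-$ ; $u:\psi^+$ | $w\twoheadrightarrow u$ |
| $w:(\varphi\to\psi)^-$ | $wRu,\ u:\varphi^+,\ u:\psi^-$ | $u$ fresh |
| $w:(\varphi\prec\psi)^+$ | $uRw,\ u:\varphi^+,\ u:\psi^-$ | $u$ fresh |
| $w:(\varphi\prec\psi)^-\ \star$ | $u:\varphi^-$ ; $u:\psi^+$ | $u\twoheadrightarrow w$ |
| $w:(\exists x\varphi)^+$ | $w:y,\ w:\varphi(y/x)^+$ | $y$ fresh |
| $w:(\exists x\varphi)^-\ \star$ | $w:\varphi(t/x)^-$ | $t\in\mathrm{Ter}(X_w)$ |
| $w:(\forall x\varphi)^+\ \star$ | $u:\varphi(t/x)^+$ | $w\twoheadrightarrow u$, $t\in\mathrm{Ter}(X_u)$ |
| $w:(\forall x\varphi)^-$ | $wRu,\ u:y,\ u:\varphi(y/x)^-$ | $u,y$ fresh |
| $(ds)$: $w:A^+\ \star$ | $w:y$ for all $y\in FV(A)$ | |
| $(ds')$: $w:A^-\ \star$ | $u:y$ for all $y\in FV(A)$ | $u\twoheadrightarrow w$ |

The calculus $\mathsf{LBIQ}(\mathcal{LX})$ has all rules except the last two. Adding $(ds)$ gives the calculus $\mathsf{LBIQ}(\mathcal{ID})$ of [11]. Adding $(ds')$ instead gives $\mathsf{LBIQ}(\mathcal{CO})$.

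**Theorem 3 (Soundness and Completeness).** *A sequent $S$ is $\mathcal C$-valid iff it is provable in $\mathsf{LBIQ}(\mathcal C)$. The proof can be chosen so that no eigenvariable is free in $S$.*

**Lemma 4.** *If $\varphi\notin\mathsf{BIQ}(\mathcal{LX})$, then $\varphi$ fails in a connected component of a lax model with the following properties. The component is a possibly infinite polytree, ordered by reachability. The path between any two of its worlds splits into at most $2|\varphi|$ directed segments, each traversed forwards or backwards.*

Both results are proved in Appendix A. We use the proof search of [11], and add an isolated world to the countermodel to house the variables that have no domain atom.

## 4 Hilbert Systems

### 4.1 Axioms and Rules

**Definition 5.** The system $\mathsf H_0$ has a standard finite list (IP) of axiom schemata for intuitionistic propositional logic, and the following axioms:

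- (Q1) $\forall x(\varphi\to\psi)\to(\forall x\varphi\to\forall x\psi)$;
- (Q2) $\psi\to\forall x\psi$, where $x\notin FV(\psi)$;
- (Q3) $\forall x(\varphi\to\psi)\leftrightarrow(\exists x\varphi\to\psi)$, where $x\notin FV(\psi)$;
- (Q4) $\forall\vec y\,(\forall x\varphi\to\varphi(t/x))$, where $\vec y$ lists the variables of $t$.

Its rules are the following, where Res may be used in both directions:
$$\frac{\varphi\qquad\varphi\to\psi}{\psi}\ \mathrm{MP}\qquad\quad\frac{\varphi}{\forall x\varphi}\ \mathrm{Gen}\qquad\quad\frac{\varphi\to\psi\lor\chi}{(\varphi\prec\psi)\to\chi}\ \mathrm{Res}$$
The systems $\mathsf{HBIQ}(\mathcal{ID})$ and $\mathsf{HBIQ}(\mathcal{CO})$ extend $\mathsf H_0$ by (At) and (At′) respectively, where $x\in FV(A)$:
$$\text{(At)}\quad A\to(\forall x\varphi\to\varphi)\qquad\qquad\text{(At′)}\quad A\lor(\forall x\varphi\to\varphi).$$
In each system, $\Gamma\vdash\varphi$ means that $\bigwedge\Gamma_0\to\varphi$ is a theorem for some finite $\Gamma_0\subseteq\Gamma$.

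The theorems of $\mathsf H_0$ are closed under substitution. This follows by the usual induction on derivations, renaming generalized variables away from the parameters.

**Lemma 6.** *The following hold in $\mathsf H_0$ and its extensions.*

1. *$\vdash\varphi\to\psi\lor(\varphi\prec\psi)$. Also, $\vdash\neg(\varphi\prec\psi)$ iff $\vdash\varphi\to\psi$. In particular, $\vdash\Box\varphi$ iff $\vdash\varphi$.*
2. *If $\vdash\gamma\to(\varphi\to\psi\lor\chi)$, then $\vdash\Box\gamma\to((\varphi\prec\psi)\to\chi)$.*
3. *If $\vdash\gamma\to(\varphi\leftrightarrow\varphi')\land(\psi\leftrightarrow\psi')$, then $\vdash\Box\gamma\to((\varphi\prec\psi)\leftrightarrow(\varphi'\prec\psi'))$.*
4. *If $\vdash\gamma\to(\varphi\to\psi)$ and $x\notin FV(\gamma)$, then $\vdash\gamma\to(Qx\varphi\to Qx\psi)$ for $Q\in\{\forall,\exists\}$.*
5. *$\vdash\forall\vec y\,(\varphi(t/x)\to\exists x\varphi)$, where $\vec y$ lists the variables of $t$.*

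*Proof.* (1) Use Res with $\chi=\varphi\prec\psi$ and with $\chi=\bot$.

(2) By (1), $\vdash\gamma\lor{\sim}\gamma$, so $\vdash\varphi\to\psi\lor(\chi\lor{\sim}\gamma)$. Res gives $\vdash(\varphi\prec\psi)\to\chi\lor{\sim}\gamma$, and $\Box\gamma$ refutes the last disjunct.

(3) Use (1), and (2) with $\chi=\varphi'\prec\psi'$. The converse implication is symmetric.

(4) Gen, (Q1) and (Q2) give $\vdash\gamma\to\forall x(\varphi\to\psi)$, which settles $Q=\forall$. By (Q3), $\vdash\forall x(\psi\to\exists x\psi)$. Hence $\vdash\gamma\to\forall x(\varphi\to\exists x\psi)$, and (Q3) applies again.

(5) Apply (Q4) to $\varphi\to\exists x\varphi$. Then discharge the theorem $\forall x(\varphi\to\exists x\varphi)$ using Gen and (Q1). ∎

**Example 7.** The sentence $\forall x\neg(p(x)\prec\exists y\,p(y))$ motivates $(ds)$ in [11]. Lemma 6(5) and (At) give $\vdash p(x)\to\exists y\,p(y)$. The sentence follows by Lemma 6(1) and Gen.

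### 4.2 Translating Polytree Proofs

We first show that a polytree proof needs only finitely many properties of existence. For a set $Y$ of variables, a *$Y$-theory* is a set of formulae that contains the theorems of $\mathsf H_0$ and is closed under MP, Res, and Gen on variables in $Y$.

**Lemma 8 (Translation).** *Let $\pi$ prove $\Rightarrow w:\varphi$ in $\mathsf{LBIQ}(\mathcal C)$, and let $Y$ contain all variables occurring in domain atoms of $\pi$. There is a finite set $\Theta$ of pairs $(y,\theta)$, with $y\in Y$, that has the following property. Suppose that $E(x)$ has no free variable other than $x$, and that a $Y$-theory $T$ contains*

- *(E1) $\forall xE(x)$;*
- *(E2) $E(y)\to(\forall y\theta\to\theta)$ for each $(y,\theta)\in\Theta$;*
- *all instances of (At) if $\mathcal C=\mathcal{ID}$, and of (At′) if $\mathcal C=\mathcal{CO}$.*

*Then $\varphi\in T$.*

*Proof.* Consider an inference of $\pi$ that instantiates $\forall x\psi$ or $\exists x\psi$ by a term $t$ with variables $y_1,\dots,y_k$. Let $\xi$ be $\forall x\psi\to\psi(t/x)$ or $\psi(t/x)\to\exists x\psi$, respectively. Put the pairs $(y_i,\forall y_{i+1}\cdots\forall y_k\,\xi)$ into $\Theta$. Since $\forall\vec y\,\xi$ is a theorem, (E2) yields
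$$E(y_1)\land\dots\land E(y_k)\to\xi\ \in\ T.\tag{1}$$

Replace every domain atom $u:y$ by $u:E(y)^+$. Given a sequent and a choice of root for its underlying tree, define recursively, with $u$ ranging over the children of $v$,
$$\mathsf a_v=\bigwedge_{v:\psi^+}\psi\ \land\bigwedge_{uRv}(\mathsf a_u\prec\mathsf c_u),\qquad\mathsf c_v=\bigvee_{v:\psi^-}\psi\ \lor\bigvee_{vRu}(\mathsf a_u\to\mathsf c_u).$$
By Lemma 6(3), the order of conjuncts and disjuncts is immaterial. Call the sequent *accepted* if $\mathsf a_r\to\mathsf c_r\in T$ for the root $r$.

Acceptance does not depend on the root. To see this, delete an edge $vRu$, and compute $\mathsf a,\mathsf c$ at $v$ and $\mathsf a',\mathsf c'$ at $u$ in the two remaining trees. The roots $v$ and $u$ give the formulae
$$\mathsf a\to\mathsf c\lor(\mathsf a'\to\mathsf c')\qquad\text{and}\qquad(\mathsf a\prec\mathsf c)\land\mathsf a'\to\mathsf c',$$
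which are interderivable by Res.

Rooting at a label $u$ and reasoning intuitionistically, we obtain two closure properties.

- *Weakening:* adding formulae at $u$ preserves acceptance.
- *Cut:* if the extensions of $S$ by $u:\psi^+$ and by $u:\psi^-$ are both accepted, so is $S$.

A sequent containing $v:\psi^+$ and $u:\psi^-$ with $v\twoheadrightarrow u$ is accepted. For paths of length at most one, the formula at root $v$ is an instance of an intuitionistic tautology. Longer paths are handled by cut. Further cuts at $u$ then give:

> (∗) Suppose that $\bigwedge_i\psi_i\to\bigvee_j\chi_j\in T$. A sequent containing all $v_i:\psi_i^+$ and $v'_j:\chi_j^-$ is accepted, provided some label $u$ satisfies $v_i\twoheadrightarrow u$ for all $i$ and $u\twoheadrightarrow v'_j$ for all $j$.

We now show by induction that every sequent of $\pi$ is accepted. Initial sequents fall under (∗).

*Rules with no freshness condition.* Cut on each formula added in a premise. Each resulting sequent is either a weakening of a premise or falls under (∗). In the latter case we use:

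- an intuitionistic tautology, for $\land$, $\lor$ and $\to$;
- Lemma 6(1), for $\prec$;
- formula (1) and the condition on $t$, for the quantifiers;
- $A\to E(y)$ for $(ds)$, and $A\lor E(y)$ for $(ds')$. These follow from (E1) by (At) and (At′).

*Rules for $(\psi\to\chi)^-$ and $(\psi\prec\chi)^+$.* Rooted at the principal label, the premise and the conclusion have the same formula.

*Rule for $(\exists x\psi)^+$.* Let $\mathsf a,\mathsf c$ describe the context, rooted at the principal label. The premise gives $E(y)\to(\psi(y/x)\to(\mathsf a\to\mathsf c))\in T$, where $y\in Y$ is fresh. Gen, (Q1) and (E1) give $\forall y(\psi(y/x)\to(\mathsf a\to\mathsf c))\in T$. Now apply (Q3).

*Rule for $(\forall x\psi)^-$.* With $\mathsf a,\mathsf c$ as before, root the premise at the fresh label. It gives $E(y)\to((\mathsf a\prec\mathsf c)\to\psi(y/x))\in T$. Gen, (Q1), (E1) and (Q2) give $(\mathsf a\prec\mathsf c)\to\forall x\psi\in T$. Res then gives $\mathsf a\to\mathsf c\lor\forall x\psi\in T$.

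The end sequent is therefore accepted, so $\varphi\in T$. ∎

**Corollary 9.** *Every substitution instance of a valid propositional formula is derivable from (IP) by MP and Res.*

*Proof.* By Theorem 3, the formula has a proof in $\mathsf{LBIQ}(\mathcal{LX})$. This proof has no quantifiers or domain atoms, so its translation uses only (IP), MP and Res. Substitute throughout the resulting derivation. ∎

We refer to uses of this corollary as *propositional reasoning*.

### 4.3 Defining Existence

In this subsection, $y'$ is a variable different from $y$ and not occurring in $\theta$, and $\theta'$ denotes $\theta(y'/y)$.

**Lemma 10 (Indiscernibility).** *For every $\theta$ there is a formula $J_\theta$, with free variables among $y,y'$, such that $\mathsf{HBIQ}(\mathcal{ID})$ and $\mathsf{HBIQ}(\mathcal{CO})$ both prove*
$$J_\theta(y/y')\qquad\text{and}\qquad J_\theta\to(\theta\leftrightarrow\theta').$$

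*Proof.* Take all bound variables different from $y,y'$, and define:

- $J_A=\forall\vec z\,(A\leftrightarrow A')$, where $\vec z$ lists $FV(A)\setminus\{y\}$;
- $J_\bot=J_\top=\top$ and $J_{Qz\psi}=J_\psi$;
- $J_{\psi\circ\chi}=J_\psi\land J_\chi$ for $\circ\in\{\land,\lor,\to\}$;
- $J_{\psi\prec\chi}=\Box(J_\psi\land J_\chi)$.

The first claim follows by induction, using Gen and Lemma 6(1).

For the second claim, consider an atom $A$, and let $\xi$ be $J_A\to(A\leftrightarrow A')$. Every variable of $\vec z$ occurs in both $A$ and $A'$. Repeated use of (At) therefore gives $A\to\xi$ and $A'\to\xi$. Hence $J_A$ implies both $A\to A'$ and $A'\to A$, which proves $\xi$. Repeated use of (At′) instead gives $A\lor\xi$ and $A'\lor\xi$. Since $A\land A'$ implies $\xi$, we again obtain $\xi$.

The inductive steps use intuitionistic logic for $\land,\lor,\to$, Lemma 6(3) for $\prec$, and Lemma 6(4) for the quantifiers. The last applies because $z$ is not free in $J_\psi$. ∎

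**Lemma 11.** *Let $J$ be any formula and let $E=\exists y'J$. In $\mathsf H_0$ and its extensions:*

1. *if $\vdash J(y/y')$, then $\vdash\forall yE$;*
2. *$\vdash\forall y'(J\to(\theta'\to\theta))\to(E\to(\forall y\theta\to\theta))$.*

*Proof.* (1) Lemma 6(5) gives $\forall y(J(y/y')\to E)$. Apply Gen and (Q1).

(2) Exchange the antecedents $J$ and $\theta'$. By (Q1), the hypothesis then yields $\forall y'\theta'\to\forall y'(J\to\theta)$. Here $\forall y'\theta'$ is $\forall y\theta$, and $\forall y'(J\to\theta)$ is equivalent to $E\to\theta$ by (Q3). ∎

### 4.4 Soundness and Completeness

**Theorem 12 (Main Theorem).** *Let $\mathcal C\in\{\mathcal{ID},\mathcal{CO}\}$. For every set $\Gamma\cup\{\varphi\}$ of formulae, open or closed,*
$$\Gamma\Vdash_{\mathcal C}\varphi\quad\text{iff}\quad\Gamma\vdash\varphi\ \text{ in }\mathsf{HBIQ}(\mathcal C).$$

*Proof.* For soundness, note that MP, Gen and Res preserve truth in every lax model. The axioms (IP) and (Q1)–(Q3) hold by persistence and because domains increase, and (Q4) holds by (C). If $A$ holds at $w$ in a strict model, or fails at $w$ in a co-strict model, then by (C) all its variables have values in $D(w)$. This gives (At) and (At′).

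For completeness, compactness lets us assume that $\Gamma$ is empty. By Theorem 3, the sequent $\Rightarrow w:\varphi$ has a proof. Take $\Theta$ from Lemma 8, with $Y$ the set of all variables.

For $(y,\theta)\in\Theta$, let $E_{y,\theta}=\exists y'J_\theta$. This formula has no free variable other than $y$. Lemmas 10 and 11 give
$$\vdash\forall y\,E_{y,\theta}\qquad\text{and}\qquad\vdash E_{y,\theta}\to(\forall y\theta\to\theta).$$
Hence (E1) and (E2) are theorems for $E(x)=\bigwedge_{(y,\theta)\in\Theta}E_{y,\theta}(x/y)$. Apply Lemma 8 with $T$ the set of theorems of $\mathsf{HBIQ}(\mathcal C)$. ∎

### 4.5 Decreasing Domains

Define *decreasing* lax, strict and co-strict models as in Definition 1, but with $D(u)\subseteq D(w)$ for $w\le u$. To retain persistence, let $\exists x\varphi$ hold at $w$ iff $M,u,\alpha[a/x]\Vdash\varphi$ for some $u\le w$ and $a\in D(u)$. On increasing models this clause agrees with Definition 2. On decreasing models, the clause for $\forall$ reduces to quantification over $D(w)$ at $w$.

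Let $M^d$ result from $M$ by reversing $\le$ and complementing $I_2$. This exchanges increasing with decreasing, and strict with co-strict. Let the map $\varphi\mapsto\varphi^d$ fix atoms, exchange $\top$ with $\bot$, $\land$ with $\lor$, and $\forall$ with $\exists$, and satisfy
$$(\varphi\to\psi)^d=\psi^d\prec\varphi^d,\qquad(\varphi\prec\psi)^d=\psi^d\to\varphi^d.$$
By induction, $M,w,\alpha\Vdash\varphi$ iff $M^d,w,\alpha\not\Vdash\varphi^d$.

**Corollary 13.** *Each of the three classes of decreasing models has a sound and complete cut-free polytree calculus. The strict and co-strict classes have finite, sound and strongly complete Hilbert systems.*

*Proof.* Let $\mathcal C$ be the dual class. For the calculus, take $\mathsf{LBIQ}(\mathcal C)$, reverse all edges, exchange the two signs and dualize all formulae. Theorem 3 then applies by duality.

For the Hilbert system, take (IP), MP, Res, the rule $\neg\varphi\,/\,\neg\exists x\varphi$, and the axiom $\neg\chi^d$ for each axiom $\chi$ of $\mathsf{HBIQ}(\mathcal C)$ outside (IP). This system is sound by duality.

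It derives $\neg\chi^d$ for every theorem $\chi$ of $\mathsf{HBIQ}(\mathcal C)$, by induction on derivations. Corollary 9 covers (IP), and the new rule covers Gen. By Lemma 6(1), the dual of MP reduces to contraposition. Likewise, the dual of Res reduces to the equivalence of $\psi\land\chi\to\varphi$ and $\chi\to(\psi\to\varphi)$.

If $\varphi$ is valid on the decreasing class, then $\neg\varphi^d$ is a theorem of $\mathsf{HBIQ}(\mathcal C)$. So we derive $\neg(\neg\varphi^d)^d$, which is $\Box\varphi$, and hence $\varphi$. Compactness gives strong completeness. ∎

## 5 The Logic without Domain Shift

By Theorem 3, deleting $(ds)$ from the calculus of [11] gives the logic of lax models. We now relate this logic to $\mathsf{BIQ}(\mathcal{ID})$ and examine its Hilbert systems.

### 5.1 Valid Schemata

**Theorem 14.** *$\varphi\in\mathsf{BIQ}(\mathcal{LX})$ iff $\varphi^\sigma\in\mathsf{BIQ}(\mathcal{ID})$ for every substitution $\sigma$.*

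*Proof.* Fix values for the parameters of $\sigma$, and interpret each $p$ by the extension of $\theta_p$. This turns a countermodel of $\varphi^\sigma$ into a lax countermodel of $\varphi$.

Conversely, let $\varphi$ fail in a lax model $M$, and choose $m>|\varphi|$. We store the valuation of $M$ at distant worlds where everything exists. The frame of the new model $M'$ is the product of $W$ with the fence $\{0,\dots,2m\}$. Its universe is the disjoint union $U'=U\sqcup W$. Let $g:U'\to U$ fix $U$ and send $W$ to the value of some constant. Put
$$D'(w,2m)=U',\qquad D'(w,k)=g^{-1}D(w)\ \text{ for }k<2m,\qquad I_1'(f)(\vec a)=I_1(f)(g\vec a).$$

Interpret a new unary predicate $q$ at $(w,k)$ by $\{v\in W\mid v\le w\}$. For each $n$-ary $p$ in $\varphi$, take a new $(n+1)$-ary predicate $p'$. It is empty for $k<2m$, and for $k=2m$ it is
$$\{(v,\vec a)\mid v\in W,\ g\vec a\in I_2(v,p)\}.$$
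All other predicates are empty. Then $M'$ is a strict model. Define $\sigma$ by
$$\theta_p(\vec z)=\exists x\,(q(x)\land\Diamond^m p'(x,\vec z)).$$

At any world $(w,k)$, the formula $\theta_p$ holds of $\vec a$ iff $g\vec a\in I_2(v,p)$ for some $v\le w$. This is equivalent to $g\vec a\in I_2(w,p)$.

Comparable worlds differ by at most one in the second coordinate, and $g$ maps $D'(w,k)$ onto $D(w)$ for $k<2m$. Induction on subformulae $\psi$ of $\varphi$ therefore gives
$$M',(w,k),\beta\Vdash\psi^\sigma\iff M,w,g\circ\beta\Vdash\psi\qquad\text{whenever }k+|\psi|<2m.$$
Taking $k=0$ refutes $\varphi^\sigma$. ∎

### 5.2 A Finite System with an Admissible Rule

Let $\mathsf{HBIQ}(\mathcal{LX})$ be $\mathsf H_0$ with the following *winding rule*. Indices range over the integers modulo 3. The variables $x,y$ are distinct, and $x$ is not free in any $\gamma_i$. From the premises

- (W1) $\neg\gamma_0\lor\neg\gamma_1\lor\neg\gamma_2$, and $\neg(\gamma_i\land\gamma_{i+1})$ for each $i$,
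- (W2) $\gamma_{i+1}\to\exists x\rho\lor\Diamond\gamma_i$ for each $i$,
- (W3) $\gamma_{i+1}\land\Diamond(\gamma_i\land\rho)\to\rho$ for each $i$,
- (W4) $\forall y\neg\rho$,

infer $\forall y\neg(\gamma_0\lor\gamma_1\lor\gamma_2)$.

A counterexample to this rule would contain a zigzag that cycles forever through the three colours $\gamma_i$. The countermodels of Lemma 4 have no room for one. The next two lemmas are proved in Appendix B.

**Lemma 15.** *$\mathsf{BIQ}(\mathcal{LX})$ is closed under the winding rule.*

**Lemma 16.** *For all $n$, all $\varphi$ and all distinct $x,y$, the system $\mathsf{HBIQ}(\mathcal{LX})$ proves*
$$(\mathrm P_n)\qquad\Box^n\forall x\,\Box^{n+1}\forall y\,\Box^{n+1}\varphi\to\forall y\,\Box^n\forall x\,\varphi .$$

A *prefix* $\Xi$ is a finite string of boxes and universal quantifiers. Theorems remain theorems under any prefix. By (Q1) and propositional reasoning, $\vdash\Xi(\varphi\to\psi)\to(\Xi\varphi\to\Xi\psi)$. Hence prefixes are monotone and commute with finite conjunctions, already in $\mathsf H_0$.

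**Lemma 17.** *Let the prefix $\Xi$ bind $y$, and let $\theta$ be a formula. There is a formula $E$ with $FV(E)\subseteq\{y\}\cup FV(\Xi\theta)$ such that $\mathsf{HBIQ}(\mathcal{LX})$ proves $\forall yE$ and $\Xi(E\to(\forall y\theta\to\theta))$.*

*Proof.* Let $y'$ be new and let $\theta'=\theta(y'/y)$. By $(\mathrm P_n)$, we may strengthen a prefix by exchanging two consecutive quantifiers and inserting boxes. Repeating this, we find $\Xi_1,\Xi_2$ such that
$$\vdash\Xi_1\Xi_2\psi\to\Xi\,\forall y'\psi\quad\text{for all }\psi,$$
where $\Xi_1$ binds only $y,y'$, and $\Xi_2$ binds exactly the other variables of $\Xi$.

Let $m$ be the number of boxes in $\Xi_2$, and put
$$K=\Xi_2(\theta'\to\theta),\qquad J=\Box^{m+1}K,\qquad E=\exists y'J,\qquad\psi=J\to(\theta'\to\theta).$$
Propositional reasoning gives $\vdash K\lor\Box^m\neg J$. The first disjunct implies $\Xi_2\psi$ by monotonicity. The second implies $\Xi_2\neg J$ by (Q2), since no variable of $\Xi_2$ is free in $J$, and so it also implies $\Xi_2\psi$.

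Thus $\vdash\Xi_2\psi$, whence $\vdash\Xi_1\Xi_2\psi$ and $\vdash\Xi\forall y'\psi$. Moreover, $J(y/y')$ is the theorem $\Box^{m+1}\Xi_2(\theta\to\theta)$. Lemma 11 gives both claims. ∎

**Theorem 18.** *$\Gamma\Vdash_{\mathcal{LX}}\varphi$ iff $\Gamma\vdash\varphi$ in $\mathsf{HBIQ}(\mathcal{LX})$.*

*Proof.* Soundness follows from Lemma 15. For completeness, we may again assume that $\Gamma$ is empty. Let $Y$ be the set of variables not free in $\varphi$. Theorem 3 gives a proof of $\Rightarrow w:\varphi$ whose eigenvariables lie in $Y$. All its domain atoms concern eigenvariables, so Lemma 8 provides a set $\Theta$.

Take a new unary predicate $e$, and call the formulae (E1) and (E2) for $e(x)$ *hypotheses*. We adapt the deduction theorem with iterated $\Box$ (cf. [5]). Let $T$ consist of all $\psi$ such that $\mathsf H_0$ proves
$$\textstyle\bigwedge_j\Xi_j\eta_j\to\psi\tag{2}$$
for some finite list of hypotheses $\eta_j$ and prefixes $\Xi_j$ with variables in $Y$.

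The set $T$ contains the hypotheses and is closed under MP. It is closed under Gen on $Y$, by quantifying both sides of (2). It is closed under Res by Lemma 6(1) and 6(2). So Lemma 8 gives (2) with $\psi=\varphi$.

For $z\in Y$, axiom (Q4) with a constant gives $\forall z\varphi\to\varphi$. By quantifying both sides of (2) again, we may therefore assume that $FV(\Xi_j\eta_j)\subseteq FV(\varphi)$ for all $j$.

For each $\eta_j$ of the form $e(y_j)\to(\forall y_j\theta_j\to\theta_j)$, apply Lemma 17 to $\Xi_j,y_j,\theta_j$ to obtain $E_j$. Substitute $E(x)=\bigwedge_jE_j(x/y_j)$, with $x\in Y$, for $e(x)$ in (2). The parameters of this substitution lie in $FV(\varphi)$, so the prefixes do not bind them. Every conjunct of the antecedent becomes a theorem of $\mathsf{HBIQ}(\mathcal{LX})$, while $\varphi$ is unchanged. ∎

### 5.3 No Finite System with Truth-Preserving Rules

A *schematic rule* is a finite list of formulae $\psi_1,\dots,\psi_r\,/\,\psi_0$. Axioms are the case $r=0$. Its instances arise by renaming its variables injectively, and then applying a substitution whose parameters avoid those variables. For example, Gen is $p(x)\,/\,\forall x\,p(x)$, and the winding rule is also schematic. A schematic rule *preserves truth* if its conclusion is true in every lax model in which its premises are true.

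**Theorem 19.** *No extension of $\mathsf H_0$ by finitely many truth-preserving schematic rules derives all sentences of $\mathsf{BIQ}(\mathcal{LX})$. This remains so if the rule $\varphi\,/\,\varphi(t/x)$ is added.*

*Proof.* For $n\ge1$ we define a structure $\mathfrak P_n$ with non-standard quantifiers. Its frame is the fence $\{0,\dots,2n\}$, its universe is $\mathbb N$, and all its functions have constant value $0$. At every world, $s(a,b)$ holds iff $a$ is positive and even, $b$ is odd, and $a<b$. Other predicates are empty.

Formulae are evaluated as in Definition 2, except that the domains used for $Qx\psi$ under $\alpha$ depend on $X=\alpha[FV(Qx\psi)]$:

- at world $0$, the domain consists of $0$ and the positive even numbers exceeding all odd members of $X$;
- at world $2n$, it consists of $0$ and the odd numbers exceeding all even members of $X$;
- elsewhere it is $\{0\}$.

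The *pattern* of a tuple records which entries are zero, positive even or odd, and which pairs satisfy $s$. At a given world, all non-zero members of the domain extend the pattern of the free variables in the same way, determined by that pattern. By induction, satisfaction depends only on the world and the pattern of the free variables.

Consequently, *a quantifier can be evaluated by testing $0$ and, at an end world, any one non-zero member of the domain*. Choosing that member large gives the usual substitution lemma for terms. Persistence holds because the two end worlds are maximal.

Let $\lambda_n$ be the sentence $(\mathrm P_n)$ with $\varphi=\neg s(y,x)$. It is valid by Lemmas 15 and 16. In $\mathfrak P_n$, the formula $\forall y\Box^{n+1}\neg s(y,x)$ holds at all worlds under all assignments, so the antecedent of $\lambda_n$ does too. The consequent fails at world $0$: take $y=2$ there, and $x=3$ at world $2n$. So $\lambda_n$ is not true in $\mathfrak P_n$.

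*Claim.* For each truth-preserving schematic rule and all sufficiently large $n$, every instance of the rule preserves truth in $\mathfrak P_n$.

The claim implies the theorem. Term substitution preserves truth in $\mathfrak P_n$. Axiom (Q4) is true there when $t$ is not a variable, because $t$ then denotes $0$. The rest of $\mathsf H_0$ consists of finitely many truth-preserving schematic rules. So for large $n$, every theorem of the extension is true in $\mathfrak P_n$, and $\lambda_n$ is not a theorem.

*Proof of the claim.* Let $V$ be the finite set of free and bound variables of the renamed rule. Suppose that $\psi_1^\sigma,\dots,\psi_r^\sigma$ are true in $\mathfrak P_n$, but $\psi_0^\sigma$ fails at world $i$ under $\alpha$. We treat the case $i\le n$. The other case is symmetric, reading the fence from $2n$ and taking the number $a^*$ below to be odd.

Choose an even $a^*$ larger than the values of $\alpha$ on $V$ and on the parameters of the instance. Put $U_0=\{0,a^*\}\cup\alpha[V]$. For $\beta:V\to U_0$, let $\hat\beta$ agree with $\beta$ on $V$ and with $\alpha$ elsewhere. The *type* of a world records:

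- its parity;
- the extension on $U_0$ of $\theta_p$, for each $p$ in the rule, with the parameters evaluated by $\alpha$;
- the pairs $(\psi,\beta)$ such that $\psi$ is a subformula of the rule and $\psi^\sigma$ holds there under $\hat\beta$.

Since $|U_0|\le|V|+2$, the number of types has a bound $b$ that depends only on the rule. If $n>b^2+1$, there are $n<j<j'<2n$ such that $j$ and $j'$ have the same type, and so do $j-1$ and $j'-1$. Let $h(0),h(1),\dots$ be the sequence $0,1,\dots,j'-1$, followed by infinitely many copies of $j,\dots,j'-1$. Then $h(k\pm1)$ has the type of $h(k)\pm1$ whenever $k\pm1\ge0$. No value of $h$ is equal or adjacent to $2n$.

Define a structure $N$ with ordinary quantifiers on the infinite fence. Its universe is $U_0$, and its functions have constant value $0$. Put $D(0)=\{0,a^*\}$, and $D(k)=\{0\}$ for $k>0$. Interpret each $p$ of the rule at $k$ by the extension of $\theta_p$ at $h(k)$, and leave the other predicates empty. These interpretations are monotone, by the matching of types and persistence. For subformulae $\psi$ of the rule, induction gives
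$$N,k,\beta\Vdash\psi\iff\mathfrak P_n,h(k),\hat\beta\Vdash\psi^\sigma .$$
For the connectives this uses the matching types of neighbours. For the quantifiers it also uses that $a^*$ exceeds every odd value involved, so $0$ and $a^*$ suffice as tests at world $0$. Thus the premises of the rule are true in $N$, and its conclusion fails at $i$.

It remains to turn $N$ into a lax model, since $N$ may violate (C) and the requirement that the domains cover the universe. Take the term algebra as the new universe. For each surjection $g$ from the variables onto $U_0$, take a disjoint copy of the fence. In that copy, world $k$ has domain $\mathrm{Ter}(g^{-1}D(k))$, and the predicates are pulled back along the evaluation map $\bar g$ on terms.

This is a lax model: (C) is immediate, and every term belongs to a domain of some copy. The map $\bar g$ sends each domain onto $D(k)$. So satisfaction in that copy under an assignment $\alpha'$ agrees with satisfaction in $N$ under $\bar g\circ\alpha'$. The new model and $N$ therefore make the same formulae true. This contradicts the assumption that the rule preserves truth. ∎

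## 6 Concluding Remarks

Residuation is compatible with increasing domains, and $\mathsf{BIQ}(\mathcal{ID})$ has a finite Hilbert system with only the familiar rules. The axiom (At), which corresponds to domain shift, is what allows the language to simulate existence. Theorems 14 and 19 show that the valid schemata of the logic have no axiomatization of this simple kind, although they can all be derived with the help of (At). Theorem 18 shows that truth preservation cannot be dropped from Theorem 19.

We have not treated domains that vary without any monotonicity condition. There, neither existence nor non-existence is persistent, so Lemma 8 would need a different representation of domain atoms.

## A Soundness and Completeness Proofs

*Proof of Theorem 3.* Initial sequents are valid by persistence. If the conclusion of a rule is falsified, then so is some premise, once fresh labels and variables are interpreted by the witnesses of Definition 2. For the instantiation rules, terms of $\mathrm{Ter}(X_u)$ denote members of $D(\iota u)$, by (C) and because domains increase. For $(ds)$ and $(ds')$, use (C) together with strictness and co-strictness, respectively.

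For completeness, consider only proofs whose eigenvariables are not free in $S$, and suppose that $S_0=S$ has no such proof. List all triples consisting of a signed labeled formula, a label and a term, each infinitely often. If the $k$th triple specifies a legal bottom-up inference from $S_k$, ignoring unneeded components, let $S_{k+1}$ be an unprovable premise of it. Choose fresh labels and variables outside $S_0,\dots,S_k$. Otherwise let $S_{k+1}=S_k$.

Let $S_\omega$ be the union of the $S_k$. Relational atoms, domain atoms, atomic formulae, $\bot$, $\top$ and starred principal formulae are never deleted. Every other formula remains until it is decomposed. Hence $S_\omega$ contains no initial sequent. Moreover, for each compound formula in $S_\omega$, the additions of some premise of its rule occur in $S_\omega$. For starred rules, including $(ds)$ or $(ds')$ when present, this holds for every label and term that meets the side condition in $S_\omega$.

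Let $W$ consist of the labels of $S_\omega$, ordered by $\twoheadrightarrow$, and one isolated world $\infty$. Let $U$ be the term algebra, and put $D(u)=\mathrm{Ter}(X_u)$ and $D(\infty)=U$. The domains are non-empty, increase and cover $U$, and (C) holds. Interpret the predicates as follows.

- For $\mathcal{LX}$ and $\mathcal{ID}$, let $\vec t\in I_2(u,p)$ iff $v:p(\vec t)^+$ occurs for some $v\le u$. In the presence of $(ds)$, this model is strict.
- For $\mathcal{CO}$, let $\vec t\notin I_2(u,p)$ iff $v:p(\vec t)^-$ occurs for some $v\ge u$. By $(ds')$, this model is co-strict.

Under the identity assignment, $\psi$ holds at $u$ if $u:\psi^+$ occurs, and fails at $u$ if $u:\psi^-$ occurs. We prove this by induction on $|\psi|$. For atoms, $\bot$ and $\top$, it follows from the absence of initial sequents. For a compound formula with an unstarred rule, the additions supply the witnesses required by Definition 2. For a starred rule, they cover every world and object over which the semantic clause ranges. Thus $S$ is falsified. ∎

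*Proof of Lemma 4.* Apply the construction above to $\Rightarrow w:\varphi$, and take the component of $w$. Each rule places its new formulae at a label comparable with the principal label, and lowers their complexity. By induction, if $u:\psi^\pm$ occurs, then some walk with at most $|\varphi|-|\psi|$ directed segments joins $w$ to $u$.

Every label receives a formula when it is created. So any two labels are joined by a walk with at most $2|\varphi|$ segments. Cancelling immediate reversals turns this walk into the unique path between them, and does not increase the number of segments. ∎

## B Admissibility and Derivability Proofs

*Proof of Lemma 15.* Suppose that the premises are valid and the conclusion is not. Work in the component provided by Lemma 4. There are a world $w_0$ and an assignment $\alpha$ such that $\alpha(y)\in D(w_0)$ and some $\gamma_i$ holds at $w_0$.

Call a world *barren* if $\rho$ fails there under $\alpha[a/x]$ for every $a\in U$. Since (W4) holds under all assignments, $w_0$ is barren. Suppose that $w$ is barren and satisfies $\gamma_{i+1}$. By (W2), some $w'\smile w$ satisfies $\gamma_i$. By (W3), and because $x$ is not free in $\gamma_i$ or $\gamma_{i+1}$, the world $w'$ is barren too. We obtain an infinite sequence $w_0\smile w_1\smile\cdots$ whose colour index drops by one, modulo 3, at each step.

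Let $\Lambda(v)$ be the set of $i$ such that $\gamma_i$ holds at some world above $v$. This set shrinks along $\le$. By (W1), it has at most two elements, and it equals $\{i\}$ where $\gamma_i$ holds.

The worlds with $\Lambda(v)\ne\emptyset$ form a downward closed set. Let $G$ be the connected component of $w_0$ in the subgraph that they induce. It is a subtree, and it contains all the $w_k$ together with their lower bounds. For $v\in G$, define modulo 6
$$c(v)=2i\ \text{ if }\Lambda(v)=\{i\},\qquad c(v)=2i+1\ \text{ if }\Lambda(v)=\{i,i+1\}.$$
Along a directed path in $G$, the value $c$ changes at most once, and then by $\pm1$. Since $G$ is a tree, $c$ lifts to a function $\ell:G\to\mathbb Z$ with the same changes $0,\pm1$ along edges.

Comparable worlds of $G$ therefore differ by at most one in $\ell$. Paths between worlds of $G$ stay in $G$, so $\ell$ is bounded, by Lemma 4. On the other hand, $\ell(w_{k+1})-\ell(w_k)$ has absolute value at most 2 and is congruent to $-2$ modulo 6. It thus equals $-2$ for every $k$, a contradiction. ∎

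*Proof of Lemma 16.* We first show that
$$\text{if }\vdash\forall y\,\neg\Diamond^n\chi,\ \text{ then }\vdash\forall y\,\neg\Diamond^n\exists x\chi.\tag{3}$$
Put $\kappa=\kappa_0=\exists x\chi$, and $\kappa_j=\Diamond^j\kappa\land\neg\Diamond^{j-1}\kappa$ for $1\le j\le n$. Let
$$\gamma_i=\bigvee_{j\le n,\ j\equiv i\ (\mathrm{mod}\ 3)}\kappa_j,\qquad\rho=\bigvee_{j\le n}(\kappa_j\land\Diamond^j\chi).$$

By Corollary 9, we may argue semantically, treating $\kappa$ and $\chi$ as propositional atoms. Let $d(w)\le\infty$ be the least number of $\smile$-steps from $w$ to a world satisfying $\kappa$. Then $\kappa_j$ holds at $w$ iff $d(v)=j$ for all $v\ge w$. We check the premises of the winding rule.

- *(W1).* The $\kappa_j$ are mutually exclusive. The worlds above a given world are pairwise $\smile$-related, so their finite distances differ by at most one.
- *(W2).* Let $\kappa_j$ hold at $w$, with $j\ge1$, and choose $v\smile w$ with $d(v)=j-1$. Every $v'\ge v$ satisfies $v'\smile w$, so $d(v')=j-1$. Hence $\vdash\kappa_j\to\Diamond\kappa_{j-1}$. For $j=0$, Lemma 6(4) applied to $\kappa\to(\chi\to\rho)$ gives $\vdash\kappa\to\exists x\rho$.
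- *(W3).* Let $\kappa_j$ hold at $w$, with $j\equiv i+1$, and let $\gamma_i\land\rho$ hold at some $v\smile w$. Then $d(v)\equiv i$ and $|d(v)-j|\le1$, so $d(v)=j-1$. Thus $\Diamond^{j-1}\chi$ holds at $v$, and $\rho$ holds at $w$.
- *(W4).* This follows from $\vdash\rho\to\Diamond^n\chi$ and the assumption of (3).

The rule yields $\forall y\neg\bigvee_j\kappa_j$. If $d(w)\le n$, then any world above $w$ with minimal $d$ satisfies some $\kappa_j$. Hence $\vdash\neg\bigvee_j\kappa_j\to\neg\Diamond^n\kappa$, and (3) follows.

Now put
$$\psi=\Box^{n+1}\varphi,\qquad\varepsilon=\forall y\psi\to\psi,\qquad\delta=\Diamond^{n+1}\varepsilon.$$
Axiom (Q4) gives $\forall y\,\varepsilon$. Propositional reasoning gives $\varepsilon\to\Box^{n+1}\delta$, so $\vdash\forall y\Box^n\neg{\sim}\delta$.

The strings $\Box^n\neg$ and $\neg\Diamond^n$ are identical. So (3), with $\chi={\sim}\delta$, yields $\vdash\forall y\Box^n\neg\exists x{\sim}\delta$. By (Q3) and $\Box\delta\to\delta$, we obtain $\vdash\forall y\Box^n\forall x\,\delta$.

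Finally, $\delta\to(\Box^{n+1}\forall y\psi\to\varphi)$ holds by propositional reasoning, using the symmetry of $\smile$. Applying the prefix $\forall y\Box^n\forall x$ gives
$$\vdash\forall y\,\Box^n\forall x\,\Box^{n+1}\forall y\psi\to\forall y\,\Box^n\forall x\,\varphi.$$
The first quantifier is vacuous, so (Q2) yields $(\mathrm P_n)$. ∎
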